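\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mV}{\mathbb V}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\HOM}{\operatorname{Hom}}
\newcommand{\END}{\operatorname{End}}
\newcommand{\ID}{\operatorname{id}}
\newcommand{\IM}{\operatorname{im}}

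\title{A short proof of the classification of\\ projective functors in the Kac-Moody case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Stroppel's classification of projective functors on
regular blocks of category $\cO$, outside the critical hyperplanes, for a
symmetrizable Kac-Moody algebra. It includes the description of their
endomorphism rings. The main step is a dimension count which shows that natural
transformations form a basis over the centre as soon as their values on the
simple Verma module form a basis over $\mC$. The centre of the non-deformed block
never has to be determined.
\end{abstract}

\tableofcontents

\section*{Introduction}
Bernstein and Gelfand \cite{BG} showed that a projective functor on a regular
block of category $\cO$ for a semisimple Lie algebra is determined by its value
on a single Verma module. I.~Frenkel and Malikov \cite{FM} proposed an affine
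analogue in which this value is a tilting module. Stroppel \cite{St} established
such a classification for all symmetrizable Kac-Moody algebras, using the
translation functors of Fiebig \cite{F1}. The purpose of this note is to simplify
the proof.

\subsubsection*{The classification theorem.}
A functor is \emph{projective} if it is a direct sum of direct summands of
compositions of translations through walls. Let $S_{(0)}$ be the localisation of
$S=\cU(\mh)$ at the ideal $(\mh)$, and let $\tau$ be the tilting equivalence.

\begin{theo}
Let $\mg$ be a complex symmetrizable Kac-Moody algebra and let $T=\mC$ or
$T=S_{(0)}$. Let $\cO_{T,\Lambda}$ be a regular block outside the critical
hyperplanes, with antidominant weight $\la\in\Lambda$ and with centre $Z$.
\begin{enumerate}[(a)]
\item For compositions $F_T$, $G_T$ of translations through walls, with
$Z$-deformed versions $F_Z$, $G_Z$, there is an isomorphism of $Z$-modules
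\[
\HOM(F_T,G_T)\cong
\HOM_{\mg\otimes Z}\big(F_Z\Delta_Z(\la),G_Z\Delta_Z(\la)\big).
\]
These isomorphisms respect composition. For $F=G$ they are ring isomorphisms.
\item The following assignments are bijections on isomorphism classes:
\[
\begin{array}{cc}
\{\text{indecomposable projective endofunctors of }\cO_{T,\Lambda}\}&F\\
\updownarrow&\downarrow\\
\{\text{indecomposable tilting objects of }\cO_{T,\Lambda}\}&F\Delta_T(\la)\\
\updownarrow&\downarrow\\
\{\text{indecomposable projective objects of }\cO_{T,\tau(\Lambda)}\}
&\tau(F\Delta_T(\la))\\
\updownarrow&\downarrow\\
\{\text{indecomposable projective endofunctors of }\cO_{T,\tau(\Lambda)}\}
&\tau(F).
\end{array}
\]
\end{enumerate}
\end{theo}

The case $T=\mC$ is the main theorem of \cite{St}, and the two cases together are
\cite[Theorem 3.12, Corollary 3.13]{St}. The $S$-algebra structure on $Z$ is the
Kac-Moody version of Soergel's map from $S$ onto the coinvariant algebra; see
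\eqref{zeta} and Remark~\ref{choice}.

\subsubsection*{The two steps of the proof.}
The proof in \cite{St} passes through a combinatorial model of the non-deformed
block. It identifies $Z$ with the endomorphism ring of a limit of projective
modules and shows that the centre commutes with specialisation. Building on
\cite{F2}, it then proves a structure theorem over $\mC$, translates natural
transformations into morphisms of $Z$-bimodules, and establishes base change for
these morphisms. We replace this chain by two statements.
\begin{enumerate}[1.]
\item Natural transformations $F_T\to G_T$ whose values at $\Delta_T(\la)$ form a
$T$-basis are a $Z$-basis (Theorem~\ref{basis}). This is a dimension count in a
module of finite length. The coefficients of a transformation are central
because they are unique, so nothing needs to be known about $Z$ in advance.
\item Over $S_{(0)}$, morphisms $F\Delta(\la)\to G\Delta(\la)$ extend to natural
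transformations, compatibly with composition (Proposition~\ref{lift}). Only
bimodules over $S_{(0)}$ itself occur here.
\end{enumerate}
The second statement defines the map in (a), the first shows that it is
bijective, and (b) follows by Nakayama's lemma. The results we quote are listed
in Section~\ref{prelim}. They are foundational facts on which \cite{St} also
relies. We use no result of \cite{St}, and we do not assume the structure
theorems of \cite{F2}.

\subsubsection*{Related work.}
For finite dimensional $\mg$, the freeness of $\HOM(F,G)$ over the centre is due
to Backelin \cite{Ba}. The idea of testing natural transformations on an
antidominant projective module comes from \cite{Ba} and \cite{St}. The functor
$\mV$ of Section~\ref{secV} and its two properties go back to Soergel
\cite{So1,So2}, and to Fiebig \cite{F2} in the Kac-Moody case. We need only a
weak, deformed form of them and include the proofs. The second step has to be
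carried out before specialising: Patimo \cite{Pa} showed that for infinite Coxeter
groups Soergel modules can have morphisms over $S$ which do not come from
bimodules. Campbell and Dhillon \cite{CD} address a related question of Frenkel
and Malikov, the construction of affine Harish-Chandra bimodules, but that paper
does not treat projective functors.

\section{Deformed blocks and projective functors}
In this section we fix the setting and derive some formal properties of tilting
modules and of translations through walls.

\subsection{Notations and preliminaries}\label{prelim}
Let $\mg=\mn^-\oplus\mb$ with Cartan subalgebra $\mh\subset\mb$. Put $R=S_{(0)}$,
with maximal ideal $\mm$, residue field $\mC$ and quotient field $Q$. Throughout,
$T$ is $R$ or $\mC$. The deformed category $\cO$ consists of the locally
$\cU(\mb)\otimes T$-finite $\mg\otimes T$-modules $M=\bigoplus_{\mu\in\mh^*}M_\mu$
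such that $h\in\mh$ acts on $M_\mu$ by the image of $\mu(h)+h$ in $T$.

We write $\cO_T=\cO_{T,\Lambda}$ for the block in the theorem and
$Z_T=\END(\ID_{\cO_T})$ for its centre. We regard $\cO_\mC$ as the subcategory of
$\cO_R$ annihilated by $\mm$, and put $\ov M=M/\mm M$. The integral Weyl group $W$
is a Coxeter group acting simply transitively on $\Lambda$. We have
$w\cdot\la<ws\cdot\la$ whenever $s$ is a simple reflection of $W$ and $w<ws$. For a
commutative $R$-algebra $A$ let $\Delta_A(w)=\Delta_R(w)\otimes_RA$ be the Verma
module of highest weight $w\cdot\la$. We abbreviate
\[
\Delta_A=\Delta_A(e),\qquad L=\Delta_\mC .
\]
Let $\cM_T\subset\cO_T$ be the exact category of modules with a finite Verma
flag. These are the objects which are free of finite rank over
$\cU(\mn^-)\otimes T$, and $\cM_T$ is closed under extensions, direct summands and
kernels of surjections.

Let $\chi$ be the sum of the simple roots of $\mg$, and let $\cO^n_T\subset\cO_T$
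consist of the modules with all weights $\leq\la+n\chi$. Each $\cO_T^n$ has
finitely many simple objects, and each finitely generated object of $\cO_T$ lies
in some $\cO^n_T$. Finally put $\tau(\mu)=-2\rho-\mu$, and write
$\cO'_T=\cO_{T,\tau(\Lambda)}$ and $\cM'_T$ for the corresponding block and its
modules with Verma flag.

We use the following facts. A summary of (F2)--(F4) is in \cite[Section~2]{F2}.

\begin{enumerate}
\item[(F1)] \emph{Verma modules} (\cite{KK}, \cite[Section 2]{F1}). The module
$\Delta_\mC(w)$ has finite length, and it is simple exactly for $w=e$. The
$\Delta_Q(w)$ are pairwise non-isomorphic simple $\mg\otimes Q$-modules, and for
$M\in\cM_R$ the module $M\otimes_RQ$ is a direct sum of them.

\item[(F2)] \emph{Projectives} (\cite{RW}, \cite[Proposition 2.6, Theorem 2.7]{F1}).
The categories $\cO^n_T$ and $\cO'_T$ have enough projectives. Simple objects have
projective covers, and every projective is a direct sum of these. The covers have
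finite Verma flags, with multiplicities given by BGG reciprocity. Reduction modulo
$\mm$ sends the covers over $R$ to the covers over $\mC$.

\item[(F3)] \emph{The tilting equivalence} (\cite{So3}, \cite[Section 2]{F2}).
There is a contravariant equivalence of exact categories $\tau:\cM_T\to\cM'_T$
which sends the Verma module of highest weight $\mu$ to that of highest weight
$\tau(\mu)$. It is semilinear for the automorphism of $T$ given by $-1$ on $\mh$,
and by construction it commutes with reduction modulo $\mm$.

\item[(F4)] \emph{Translation through walls}
(\cite[Propositions 4.1 and 5.2, Corollary 5.10]{F1}). For a simple reflection
$s\in W$, the translation $\theta_s=\theta_{s,T}$ is a $T$-linear, exact and
self-adjoint endofunctor of $\cM_T$. The module $\theta_s\Delta_T(w)$ has a flag
with the two subquotients $\Delta_T(w)$ and $\Delta_T(ws)$. There is an isomorphism
$\ov{\theta_{s,R}M}\cong\theta_{s,\mC}\ov M$, natural in $M\in\cM_R$.

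As in \cite{St}, $\theta_s$ is defined on $\cM'_T$ and transported to $\cM_T$ by
$\tau$. This preserves the listed properties.

\item[(F5)] \emph{Central elements} (\cite[Theorem 3.6]{F1}). The action on the
$\Delta_R(w)$ identifies $Z_R$ with the ring of all $(z_w)\in\prod_{w\in W}R$ such
that $z_w\equiv z_{s_\beta w}$ modulo the coroot $\beta^\vee$ for every integral
root $\beta$.
\end{enumerate}

We need (F5) only to define the ring homomorphism
\begin{equation}\label{zeta}
\zeta:R\to Z_R,\qquad \zeta(r)=(w(r))_{w\in W}.
\end{equation}
Both $Z_R$ and, by restriction to $\cO_\mC$, the ring $Z_\mC$ will be regarded as
$R$-algebras via $\zeta$.

A finite, possibly empty, composition of functors $\theta_s$ is called a
\emph{word}. The letters $F$, $G$, $H$ denote words. The reversed word $F^*$ is
left and right adjoint to $F$.

\subsection{Tilting modules}
A module $X\in\cM_T$ is \emph{tilting} if
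$\operatorname{Ext}^1_{\cO_T}(\Delta_T(w),X)=0$ for all $w$, that is, if it is
injective in the exact category $\cM_T$. By (F2), the projective objects of
$\cM'_T$ are the finitely generated projectives of $\cO'_T$. Hence $\tau$ matches
these with the tilting modules. In particular, a tilting module is a finite direct
sum of modules with local endomorphism rings.

\begin{lemma}\label{tilting}
The modules $F\Delta_T$ are tilting. Every $M\in\cM_T$ embeds into a finite direct
sum of them, with cokernel in $\cM_T$. Every indecomposable tilting module is a
summand of some $F\Delta_T$.
\end{lemma}

\begin{proof}
The module $\Delta_T$ is tilting because $\la$ is the smallest weight of
$\Lambda$, and $F$ preserves injectives because $F^*$ is exact. If $w<ws$, then
$\Delta_T(ws)$ is a submodule of $\theta_s\Delta_T(w)$ with quotient
$\Delta_T(w)$. Induction on the length gives the embedding for Verma modules, and
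the horseshoe lemma gives it in general. It splits if $M$ is tilting, so the last
claim follows from the Krull-Remak-Schmidt theorem.
\end{proof}

\subsection{Translation functors on the whole block}
Call a functor \emph{continuous} if it is $R$-linear, right exact and commutes
with direct sums. The next lemma says that it does not matter whether words are
considered on $\cO_T$, on $\cM_T$ or on tilting modules.

\begin{lemma}\label{extend}
\begin{enumerate}[a.)]
\item Every exact $T$-linear endofunctor of $\cM_T$ extends to a continuous
endofunctor of $\cO_T$. Natural transformations between continuous endofunctors
extend uniquely from $\cM_T$ to $\cO_T$. The same holds for $\cM'_T\subset\cO'_T$.
\item Natural transformations between exact endofunctors of $\cM_T$ extend
uniquely from the full subcategory of the modules $H\Delta_T$ to $\cM_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
a.) Let $\cP^n\subset\cM_T$ be the category of finitely generated projectives of
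$\cO^n_T$. By means of projective presentations, linear functors on $\cP^n$ extend
uniquely to continuous functors on $\cO^n_T$, and natural transformations extend
uniquely with them. If $M\in\cM_T\cap\cO^n_T$, then the kernels in a presentation
$P_1\to P_0\to M$ lie in $\cM_T$. So an exact functor on $\cM_T$ agrees on $M$ with
the extension of its restriction to $\cP^n$, and likewise for transformations.
Taking $M\in\cP^{n-1}$ shows that the extensions for different $n$ are compatible.

They are thus defined on all finitely generated objects. These objects are
noetherian, since $\cO^n_T$ is the module category of a finite $T$-algebra. Every
object is the directed union of its finitely generated submodules, and we pass to
the direct limit. For $\cO'_T$ neither truncation nor limit is needed.

b.) Argue dually, with the injective copresentations provided by
Lemma~\ref{tilting}.
\end{proof}

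From now on $\theta_s$ denotes the extended functor. The unit and counit of its
self-adjunction extend as well, so \emph{$\theta_s$ is self-adjoint and exact on
$\cO_T$}. It preserves finitely generated objects, these being the quotients of
objects of $\cM_T$. Any continuous functor $K$ satisfies
\begin{equation}\label{tensor}
K(M\otimes_RN)=K(M)\otimes_RN\qquad\text{for every $R$-module $N$,}
\end{equation}
as one sees from a free presentation of $N$. By \eqref{tensor} and (F4), the
continuous functors $M\mapsto\theta_{s,R}\ov M$ and $M\mapsto\theta_{s,\mC}\ov M$
agree on $\cM_R$, hence on $\cO_R$. So $\theta_{s,\mC}$ is the restriction of
$\theta_{s,R}$.

For a commutative $R$-algebra $A$, the deformed functor $F_A$ is $F$ applied to
objects of $\cO_R$ with a compatible action of $A$. By \eqref{tensor} it is
obtained from $F_R$ by base change, as in \cite{St}. In particular
$F_A\Delta_A=F\Delta_R\otimes_RA$.

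\subsection{Base change}
Let $P\in\cO_R^n$ be finitely generated and projective, and let
$M\in\cM_R\cap\cO^n_R$. Formula \eqref{tensor} applies to $K=\HOM(P,\bullet)$. Since
$M$ is flat over $R$, it shows that $\HOM(P,M)$ is flat. This module is also
finitely generated, so it is free.

\begin{lemma}\label{basechange}
The $R$-module $\HOM(F\Delta_R,G\Delta_R)$ is free of rank
$(G^*F\Delta_R:\Delta_R)$. For every commutative $R$-algebra $A$ the canonical map
is an isomorphism
\[
A\otimes_R\HOM(F\Delta_R,G\Delta_R)\cong
\HOM_{\mg\otimes A}(F_A\Delta_A,G_A\Delta_A).
\]
\end{lemma}

\begin{proof}
Choose a presentation $P_1\to P_0\to F\Delta_R$ by finitely generated projectives
of $\cO^n_R$, with $n$ large. It gives a map
$\partial:\HOM(P_0,G\Delta_R)\to\HOM(P_1,G\Delta_R)$ of free $R$-modules of finite
rank, and the right hand side is $\ker(A\otimes\partial)$.

For $A=Q$ and for $A=\mC$ this space is $\HOM(G^*F\Delta_A,\Delta_A)$, and it has
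dimension $(G^*F\Delta_R:\Delta_R)$. This follows from (F1) in the first case, and
in the second from the fact that $L$ is simple and tilting. So $\partial$ has the
same rank over $Q$ and over $\mC$. As $R$ is a local domain, $\partial$ is diagonal
with entries $0$ and $1$ in suitable bases. Both claims follow.
\end{proof}

\section{Natural transformations and the centre}
This section contains the main step of the proof. Let $P^n_T$ be the projective
cover of $L$ in $\cO^n_T$.

\subsection{The simple Verma module and its projective covers}
The statements on Verma modules in the next lemma are known, see \cite{F2}. They
follow quickly from the exactness of $\theta_s$.

\begin{lemma}\label{mult}
\begin{enumerate}[a.)]
\item Every non-zero submodule of an object of $\cM_\mC$ contains a copy of $L$.
\item We have $[\Delta_\mC(w):L]=1$ for all $w\in W$, and $[\theta_sM:L]=2[M:L]$
for all $M\in\cO_\mC$ of finite length.
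\item For large $n$, the module $FL$ is a quotient of a direct sum of copies of
$P^n_\mC$.
\end{enumerate}
\end{lemma}

\begin{proof}
a.) A simple submodule is a highest weight module without $\cU(\mn^-)$-torsion.
It is therefore a simple Verma module, hence isomorphic to $L$.

b.) Put $m_w=[\Delta_\mC(w):L]\geq1$. Then $[\theta_sL:L]=m_e+m_s\geq2$. As
$\theta_s$ is exact,
\[
m_w+m_{ws}=[\theta_s\Delta_\mC(w):L]\geq m_w[\theta_sL:L]\geq 2m_w .
\]
Exchanging $w$ and $ws$ gives $m_w=m_{ws}$. So all $m_w$ equal $m_e=1$, and both
inequalities are equalities. This forces $[\theta_sL:L]=2$, and $[\theta_sL':L]=0$
for every simple $L'\not\cong L$.

c.) For such $L'$ we have $\HOM(FL,L')=\HOM(L,F^*L')=0$ by b.).
\end{proof}

\begin{lemma}\label{cover}
The finite dimensional local algebra $E=\END(P^n_\mC)$ is commutative, and
$P^n_\mC$ has an $E$-stable Verma flag of length $\dim E$.
\end{lemma}

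\begin{proof}
By BGG reciprocity and Lemma~\ref{mult}, the subquotients of a Verma flag of
$P^n_R$ are pairwise distinct. By (F1) there are no non-zero maps between them. So
the flag is stable under $\END(P^n_R)$. This ring is commutative, because it embeds
into $\END(P^n_R\otimes_RQ)$, a product of copies of $Q$. By projectivity it maps
onto $E$. Reduce the flag modulo $\mm$. Its length is $[P^n_\mC:L]=\dim E$.
\end{proof}

\subsection{The basis theorem}
The centre $Z_T$ acts on $\HOM(F_T,G_T)$ by
\[
(z\phi)_M=\phi_M\circ F(z_M)=G(z_M)\circ\phi_M ,
\]
and composition of natural transformations is $Z_T$-bilinear.

\begin{theorem}\label{basis}
Let $\phi_1,\dots,\phi_d\in\HOM(F_T,G_T)$. If their values at $\Delta_T$ form a
$T$-basis of $\HOM(F\Delta_T,G\Delta_T)$, then they form a $Z_T$-basis of
$\HOM(F_T,G_T)$.
\end{theorem}

\begin{proof}
The adjunction $\HOM(F,G)\cong\HOM(\ID,F^*G)$ is $Z_T$-linear and compatible with
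evaluation, so we may assume $F=\ID$. Put
\[
\Phi_M=(\phi_{1,M},\dots,\phi_{d,M}):M^{\oplus d}\to GM ,
\]
and let $\psi:\ID\to G_T$ be any natural transformation. We claim that for every
module $M=H\Delta_T$ the map $\Phi_M$ is injective and
\begin{equation}\label{incl}
\IM\psi_M\subset\IM\Phi_M .
\end{equation}
Granting this, $\psi_M=\sum_i\phi_{i,M}\circ z_{i,M}$ for unique
$z_{i,M}\in\END(M)$. For a morphism $f:M\to N$ of two such modules we have
\[
\textstyle\sum_i\phi_{i,N}\circ f\circ z_{i,M}=G(f)\circ\psi_M=\psi_N\circ f
=\sum_i\phi_{i,N}\circ z_{i,N}\circ f ,
\]
so $f\circ z_{i,M}=z_{i,N}\circ f$. By Lemma~\ref{extend} we get unique
$z_i\in Z_T$ with $\psi=\sum_iz_i\phi_i$, as required. It remains to prove the
claim.

\smallskip
\emph{Injectivity.} The $\phi_{i,L}$ form a basis of $\HOM(L,GL)$; for $T=R$ this
uses Lemma~\ref{basechange}. As $L$ is simple, $\Phi_L$ is injective. The socle of
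$\Delta_\mC(w)$ is $L$ and $G$ is exact, so $\Phi_{\Delta_\mC(w)}$ is injective on
the socle, hence injective. By induction on a Verma flag, $\Phi_M$ is injective for
all $M\in\cM_\mC$. If $T=R$ and $M\in\cM_R$, then on each weight space $\Phi_M$ is a
map of free $R$-modules of finite rank which is injective modulo $\mm$. So $\Phi_M$
is injective and its cokernel is free over $R$.

\smallskip
\emph{The inclusion for $T=\mC$.} Property \eqref{incl} passes to direct sums and
quotients. By Lemma~\ref{mult} it therefore suffices to treat $P=P^n_\mC$. Let
$E=\END(P)$, with maximal ideal $J$. Let $a\in E$ act on $GP$ by $G(a)$, and put
\[
\cH=\HOM_{\mg\otimes E}(P,GP).
\]
By naturality, $\cH$ contains $\psi_P$ and the $\phi_{i,P}$. As $E$ is commutative,
it contains all maps $\sum_i\phi_{i,P}\circ a_i$ with $a_i\in E$. These form a
subspace of dimension $d\cdot\dim E$, because $\Phi_P$ is injective. So it is
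enough to show
\begin{equation}\label{count}
\dim\cH\leq d\cdot\dim E .
\end{equation}

Apply $G$ to the flag of Lemma~\ref{cover}. This filters the $\mg\otimes E$-module
$GP$ with $\dim E$ subquotients of the form $G\Delta_\mC(w)$. The nilpotent ideal
$J$ acts by zero on each of them, since $\END(\Delta_\mC(w))=\mC$. Now
\begin{align*}
\HOM_{\mg\otimes E}(P,G\Delta_\mC(w))&=\HOM_\mg(P/JP,G\Delta_\mC(w))\\
&=\HOM_\mg(L,G\Delta_\mC(w))\\
&=\HOM_\mg(L,GL).
\end{align*}
For the second equality, $J\subset\HOM(P,JP)$ gives $[JP:L]\geq[P:L]-1$. So the
kernel of $P/JP\to L$ has no composition factor $L$, and by Lemma~\ref{mult}\,a.)
it maps to zero in $G\Delta_\mC(w)$. For the third equality, $G(\Delta_\mC(w)/L)$
has no composition factor $L$ by Lemma~\ref{mult}\,b.). The last space has
dimension $d$, so \eqref{count} follows from the left exactness of $\HOM$.

\smallskip
\emph{The inclusion for $T=R$.} By (F4), $G$ acts on Verma multiplicities as right
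multiplication by an element of $\mZ[W]$. Hence
$(G\Delta_R(w):\Delta_R(w))=(G\Delta_R:\Delta_R)=d$ for all $w$. The image of the
injective map $\Phi_{\Delta_Q(w)}$ is therefore the whole $\Delta_Q(w)$-isotypic
component of $G\Delta_Q(w)$. So \eqref{incl} holds for $\Delta_Q(w)$, and by (F1)
for $M\otimes_RQ$ with $M\in\cM_R$. It then holds for $M$, since the cokernel of
$\Phi_M$ is torsion free.
\end{proof}

\section{The classification theorem}
We now construct transformations to which Theorem~\ref{basis} applies, and deduce
the theorem of the introduction.

\subsection{The structure functor}\label{secV}
We identify $P^n_R$ with the largest quotient of $P^{n+1}_R$ lying in $\cO^n_R$.
For $M\in\cO^n_R$ the space
\[
\mV M=\HOM(P^n_R,M)
\]
then does not change when $n$ is increased. It is an $R$-bimodule, with the obvious
left action and with right action $v\cdot r=\zeta(r)_M\circ v$.

The functor $\mV$ is exact and satisfies \eqref{tensor}. For $M\in\cO_\mC$ of finite
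length we have $\dim\mV M=[M:L]$, so $\mV$ is faithful on $\cM_\mC$ by
Lemma~\ref{mult}\,a.). For $M\in\cM_R$ the left $R$-module $\mV M$ is free of rank
$[\ov M:L]$. In particular $\mV\Delta_R(w)$ has rank one, with $v\cdot r=w(r)v$, and
$\mV\Delta_R=R$.

The next proof uses the familiar principle that faithfulness at the closed point
gives fullness after deformation; compare \cite{Lo}.

\begin{lemma}\label{ff}
For $X=F\Delta_R$ and $Y=G\Delta_R$, the functor $\mV$ identifies $\HOM(X,Y)$ with
the space of bimodule maps $\mV X\to\mV Y$.
\end{lemma}

\begin{proof}
Consider the map from $\HOM(X,Y)$ to the space of all left $R$-linear maps
$\mV X\to\mV Y$. Both sides are free of finite rank. By Lemma~\ref{basechange} its
reduction modulo $\mm$ is $\HOM(\ov X,\ov Y)\to\HOM_\mC(\mV\ov X,\mV\ov Y)$, which is
injective. So the map is injective with torsion free cokernel.

It remains to see that every bimodule map lies in the image after tensoring with
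$Q$. By (F1) we may then replace $X$ and $Y$ by $\Delta_Q(x)$ and $\Delta_Q(y)$. Here
the bimodule maps are the scalars if $x=y$. They vanish if $x\neq y$, because $W$
acts faithfully on $R$.
\end{proof}

\begin{lemma}\label{Vtheta}
There is an isomorphism of bimodules $\mV M\otimes_{R^s}R\cong\mV\theta_sM$,
natural in $M\in\cM_R$.
\end{lemma}

\begin{proof}
Choose $0\neq h\in\mh$ with $s(h)=-h$, so that $R=R^s\oplus R^sh$.

We first show that $\zeta(h)$ is non-zero on $\theta_sL$. An endomorphism $a$ of
$X=\theta_s\Delta_R$ acts by scalars $a_s,a_e\in R$ on the submodule $\Delta_R(s)$
and on the quotient $\Delta_R$. By Lemmas~\ref{basechange} and~\ref{mult}, the
module $\ov X=\theta_sL$ has simple socle. So $\ov a$ has only one eigenvalue, that
is, $a_e-a_s\in\mm$. If $\ov a=0$, then $a\in\mm\END(X)$ by Lemma~\ref{basechange},
and hence $a_e-a_s\in\mm^2$. But for $a=\zeta(h)_X$ we have
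$a_e-a_s=2h\notin\mm^2$.

On the other hand $\zeta(h)$ kills both Verma subquotients of $\theta_sL$. It
therefore acts on the two-dimensional space $\mV\theta_sL$ by a non-zero nilpotent
map, and this space has a basis of the form $v$, $v\cdot h$.

Lift $v$ successively to elements $v_n\in\mV\theta_sP^n_R$, along the surjections
induced by $\cdots\to P^1_R\to P^0_R\to L$. For finitely generated $M\in\cO_R$ we
obtain a natural left $R$-linear map
\[
u_M:\mV M\to\mV\theta_sM,\qquad (f:P^n_R\to M)\mapsto(\mV\theta_sf)(v_n).
\]
Consider the transformation of exact functors
\[
\mV M\oplus\mV M\to\mV\theta_sM,\qquad (f,g)\mapsto u_M(f)+u_M(g)\cdot h .
\]
It is bijective for $M=L$ by the choice of $v$. For the other simple modules both
sides vanish by Lemma~\ref{mult}. Hence it is bijective on $\cM_\mC$, and by
Nakayama's lemma on $\cM_R$.

It remains to see that $u_M$ is right $R^s$-linear for $M\in\cM_R$. This follows
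from the identity $\theta_s(\zeta(r)_M)=\zeta(r)_{\theta_sM}$ for $r\in R^s$. By (F1)
it suffices to check the identity on $\Delta_Q(w)$, where both sides are the scalar
$w(r)=ws(r)$.
\end{proof}

\subsection{From morphisms to natural transformations}

\begin{prop}\label{lift}
There are additive maps
\[
\HOM(F\Delta_R,G\Delta_R)\to\HOM(F_R,G_R),\qquad f\mapsto\tilde f,
\]
which preserve identities and composition, and satisfy $\tilde f_{\Delta_R}=f$ and
$\widetilde{rf}=\zeta(r)\tilde f$ for $r\in R$.
\end{prop}

\begin{proof}
For $F=\theta_{s_k}\cdots\theta_{s_1}$ put
$B_F=R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\cdots\otimes_{R^{s_k}}R$.
Lemma~\ref{Vtheta} identifies $\mV FX$ with $\mV X\otimes_RB_F$, naturally in
$X\in\cM_R$. In particular $\mV f$ is a bimodule map $B_F\to B_G$. For $X=H\Delta_R$,
Lemma~\ref{ff} gives a unique $\tilde f_X:FX\to GX$ with
\[
\mV\tilde f_X=\ID\otimes\mV f:\ \mV X\otimes_RB_F\to\mV X\otimes_RB_G .
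\]
By uniqueness this is natural in $X$, additive in $f$, compatible with identities
and composition, and equal to $f$ for $X=\Delta_R$. The formula for
$\widetilde{rf}$ is the relation $v\otimes rb=v\cdot r\otimes b$. Finally, extend
$\tilde f$ to $\cO_R$ by Lemma~\ref{extend}.
\end{proof}

\subsection{The classification of projective functors}
We write $\tilde f$ also for the restriction to $\cO_\mC$. The following is
part~(a) of the theorem.

\begin{theorem}\label{main}
Let $Z=Z_T$. There are isomorphisms of $Z$-modules, compatible with identities and
composition,
\[
\HOM(F_T,G_T)\cong Z\otimes_R\HOM(F\Delta_R,G\Delta_R)
\cong\HOM_{\mg\otimes Z}(F_Z\Delta_Z,G_Z\Delta_Z).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{lift}, the map $z\otimes f\mapsto z\tilde f$ is well defined and
compatible with identities and composition. Let $f_1,\dots,f_d$ be an $R$-basis of
$\HOM(F\Delta_R,G\Delta_R)$. By Lemma~\ref{basechange} the values of the
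$\tilde f_i$ at $\Delta_T$ form a $T$-basis. So the $\tilde f_i$ form a $Z$-basis by
Theorem~\ref{basis}, which gives the first isomorphism. The second is
Lemma~\ref{basechange} for $A=Z$.
\end{proof}

\begin{cor}[The Classification Theorem]\label{class}
The assignments in part~(b) of the theorem are bijections. Moreover, every word is
a finite direct sum of indecomposable projective functors, and these have local
endomorphism rings.
\end{cor}

\begin{proof}
\emph{The ring $Z_T$ is local.} An element $z$ acts on all $\Delta_\mC(w)$ by the
same scalar, because they all contain $L$. If this scalar is non-zero, then $z$ acts
invertibly on every $\Delta_T(w)$, hence on $\cM_T$. By Lemma~\ref{extend} it is
then a unit.

\emph{Evaluation detects isomorphisms.} Let $I$ be the kernel of the surjection
$Z_T\to\END(\Delta_T)=T$. The basis $\tilde f_i$ shows that evaluation at $\Delta_T$
induces an isomorphism
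\begin{equation}\label{ev}
\HOM(K,K')/I\HOM(K,K')\cong\HOM(K\Delta_T,K'\Delta_T)
\end{equation}
when $K$ and $K'$ are words. As composition is $Z_T$-bilinear, the same holds when
they are finite direct sums of summands of words. The algebra $\END(K)$ is finite
over the local ring $Z_T$, so $I\END(K)$ lies in its Jacobson radical. Consequently,
mutually inverse maps between $K\Delta_T$ and $K'\Delta_T$ lift to transformations
whose two composites are invertible. So $K\Delta_T\cong K'\Delta_T$ implies
$K\cong K'$. In particular $K\Delta_T=0$ implies $K=0$.

\emph{Every summand of $F\Delta_T$ comes from a summand of $F$.} Let $p$ be an
idempotent endomorphism of $F\Delta_T$. If $T=R$, then $\tilde p$ is an idempotent
lifting $p$. If $T=\mC$, choose any lift $\phi\in\END(F)$. For $M\in\cM_\mC$,
Fitting's lemma gives $FM=\IM\phi_M^k\oplus\ker\phi_M^k$ for $k\gg0$. The projection
onto the first summand is natural in $M$ and equals $p$ for $M=L$. By
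Lemma~\ref{extend} it defines an idempotent of $\END(F)$.

It follows that $K\mapsto K\Delta_T$ is a bijection from the isomorphism classes of
finite direct sums of summands of words to those of tilting modules; surjectivity
uses Lemma~\ref{tilting}. It respects direct sums, so it matches the indecomposable
objects. This is the first bijection. The last assertion follows from \eqref{ev} and
the corresponding property of tilting modules.

The second bijection was noted before Lemma~\ref{tilting}; by (F2) every
indecomposable projective of $\cO'_T$ is finitely generated.

Finally, for a summand $K$ of a word let $\tau(K)$ be the continuous extension of
$\tau K\tau^{-1}$ from $\cM'_T$ to $\cO'_T$. By definition $\tau(\theta_s)$ is the
translation through the $s$-wall on $\cO'_T$. By Lemma~\ref{extend}, applied to both
blocks, $K\mapsto\tau(K)$ is a contravariant equivalence between the summands of
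words on $\cO_T$ and those on $\cO'_T$. The functor $\tau(K)$ sends the dominant
Verma module $\tau(\Delta_T)$ to $\tau(K\Delta_T)$. This gives the third bijection.
\end{proof}

\begin{remark}\label{choice}
For any other $R$-algebra structure on $Z$, the two sides of part~(a) are still free
$Z$-modules of the same rank, by Theorem~\ref{main} and Lemma~\ref{basechange}. The
statement about rings does depend on the structure. Take the principal block of
$\mathfrak{sl}_3$, where $Z_\mC$ is the coinvariant algebra $C$ \cite{So1}, and let
$s$, $h$ be as in Lemma~\ref{Vtheta}. Then
$\END(\theta_s\Delta_R)\cong R[x]/(x^2-h^2)$, so
$\END(\theta_{s,\mC})\cong C[x]/(x^2-h^2)$. Letting $\mh$ act on $C$ by zero would
give $C[x]/(x^2)$ on the right hand side of (a). Both algebras are graded and
generated in degree one, and only the second has a non-zero element of degree one
with square zero. So they are not isomorphic.
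\end{remark}

\end{document}
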